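\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\E}{\mathbf{E}}
\newcommand{\REJ}{\mathrm{REJ}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\GF}{\mathrm{GF}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{On Boolean functions with best acceptance\\ probability in the linearity test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Blum--Luby--Rubinfeld test is known to reject a Boolean function at distance $\varepsilon$ from the linear functions with probability at least $\varepsilon$. Equivalently, the sum of the cubes of the Fourier coefficients does not exceed the largest coefficient $\delta=1-2\varepsilon$. We prove that the least rejection probability equals $\varepsilon+o(\delta)$ as $\varepsilon\to1/2$. In particular, the bound on the sum of cubes cannot be improved by a constant factor on any unbounded set of values of $1/\delta$.

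We also show that the term $o(\delta)$ is at least $\delta^3/20$ for $\varepsilon\ge1/4$, which improves the bound of order $\delta^{12}$ due to Kaufman, Litsyn, and Xie. If $\delta$ is a power of $1/2$, then this term lies between $\delta^2/28$ and $3\delta^2/2$ (its order for general $\delta$ remains unknown).

\smallskip\noindent
\textbf{Mathematics Subject Classifications:} 06E30, 94D10, 68W20
\end{abstract}

\section{Introduction}\label{s:intro}

We consider Boolean functions that are far from linear but pass the linearity test as often as possible.
A function $f:\{0,1\}^n\to\{1,-1\}$ is \emph{linear} if $f(\bar x)f(\bar y)=f(\bar x+\bar y)$ for all $\bar x$, $\bar y$, where the addition is modulo $2$.
The \emph{linearity test} of Blum, Luby, and Rubinfeld \cite{BLR} checks this equality for one random pair and rejects $f$ if it fails.
Let $\REJ(\varepsilon)$ be the infimum of the rejection probability over all $n$ and all functions whose relative Hamming distance from the set of linear functions is $\varepsilon$.
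Bellare, Goldwasser, Lund, and Russell \cite{BGLR} proved that $\REJ(\varepsilon)\ge3\varepsilon-6\varepsilon^2$.
Bellare, Coppersmith, H{\aa}stad, Kiwi, and Sudan \cite{BCHKS} showed that this is exact for $\varepsilon\le5/16$, that $\REJ(\varepsilon)\ge45/128$ for $\varepsilon\ge1/4$, and, by Fourier analysis, that
\begin{equation}\label{eq:bchks}
\REJ(\varepsilon)\ge\varepsilon .
\end{equation}
Kaufman, Litsyn, and Xie \cite{KLX} established that \eqref{eq:bchks} is not exact:
\begin{equation}\label{eq:klx}
\REJ(\varepsilon)\ge\varepsilon+\min\Big\{1376\,\varepsilon^3(1-2\varepsilon)^{12},\ \tfrac14\,\varepsilon(1-2\varepsilon)^4\Big\}.
\end{equation}
The determination of $\REJ$ between $5/16$ and $1/2$ has remained an open problem; see \cite[Ch.\,2]{Goldreich} for a discussion.
Near $1/2$, the natural quantity is the advantage $1/2-\REJ(\varepsilon)$ of the best function over a random one.
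By \eqref{eq:bchks}, it is at most $1/2-\varepsilon$.
To our knowledge, even its leading term was unknown: \eqref{eq:klx} leaves open whether this bound can be improved by a constant factor.

In this paper, we find the leading term. We prove that
$$
\lim_{\varepsilon\to1/2}\frac{1/2-\REJ(\varepsilon)}{1/2-\varepsilon}=1,
$$
where $\varepsilon$ runs over all possible distances.
In addition, we replace the exponent $12$ in \eqref{eq:klx} by $3$, show that it cannot be made smaller than $2$, and prove that $\REJ(\varepsilon)-\varepsilon$ is of exact order $(1-2\varepsilon)^2$ when $1-2\varepsilon$ is a power of $1/2$.

Our lower bounds are related to the work of Krotov and Vorob'ev \cite{KV} on the functions attaining the Fon-Der-Flaass bound \cite{FDF} on correlation immunity.
They combine a cubic sum over the triples $\bar x+\bar y+\bar z=\overline0$ with the quadratic equations for the Fourier coefficients, and derive a divisibility obstruction to equality in the bound.
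For the functions that survive, they use the oddness of certain sums over faces to find the absolute values of the coefficients, and then treat the signs as a separate problem.
The linearity test measures a cubic sum over the same triples, and, following them, we combine it with the quadratic equations.
These equations give the exponent $3$, and the oddness of sums over subspaces gives the exponent $2$.
In the construction, the absolute values of the coefficients are arranged first and their signs afterwards.

Several other ingredients have predecessors.
The parity argument is a robust relative of Nyberg's proof \cite{Nyberg} that a vectorial bent function has at least twice as many inputs as outputs.
Random subspaces were used to detect the granularity of Fourier coefficients in \cite{GOSSW}.
Our basic example is built from classical vectorial bent functions, and the auxiliary function in Section~\ref{s:third} is Beigel's ODD-MAX-BIT \cite{Beigel}.
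Approximation by an irrational rotation plays a role, for a different purpose, in Schmidt's proof of the Patterson--Wiedemann conjecture \cite{Schmidt}.

The range of $\varepsilon$ close to $1/2$ is of interest for two reasons.
The first comes from complexity theory.
The Fourier analysis behind \eqref{eq:bchks} is the prototype of the soundness analysis in \cite{Hastad}, where a small advantage of a test is converted into a large Fourier coefficient.
Our result says that for the linearity test this conversion is asymptotically lossless.

The second comes from coding theory.
A function that almost attains \eqref{eq:bchks} gives a binary linear code of some length $k$, with distinct columns in a generator matrix, in which almost all words have weight close to $(k\pm\sqrt k)/2$.
For special lengths, such codes can be found among the two-weight codes \cite{CK}; for example, hyperovals give $k=(q+2)(q-1)$, $q=2^h$.
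We obtain them for all lengths.

\medskip

Section~\ref{s:def} contains the notation and a rounding lemma.
The two lower bounds on the rejection probability, Theorems~\ref{th:cube} and~\ref{th:square}, are proved in Section~\ref{s:necessary}.
In Section~\ref{s:dyadic}, we describe the basic example and find the order of the second term at the powers of $1/2$ (Theorem~\ref{th:dyadic}).
The general construction and the main result, Theorem~\ref{th:main}, occupy Section~\ref{s:general}.
In Section~\ref{s:discussion}, we discuss what remains open and deduce the statement on codes.

\section{Definitions and basic facts}\label{s:def}

Let $V_n=\GF(2)^n$, with the inner product $(\bar x,\bar y)=x_1y_1+\dots+x_ny_n$ and the zero vector $\overline0$.
The symbol $\E$ stands for the average over uniformly distributed arguments.
The linear functions on $V_n$ are the \emph{characters} $\chi_{\bar y}(\bar x)=(-1)^{(\bar x,\bar y)}$.
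Every $f:V_n\to\mathbb R$ has the expansion $f=\sum_{\bar y}\widehat f(\bar y)\chi_{\bar y}$ with the \emph{Fourier coefficients} $\widehat f(\bar y)=\E f\chi_{\bar y}$, and $\E f^2=\sum_{\bar y}\widehat f(\bar y)^2$ (Parseval's identity).
The vectors $\bar y$ with $\widehat f(\bar y)\ne0$ are the \emph{nonzeros} of $\widehat f$.
We denote
$$
\delta(f)=\max_{\bar y}\widehat f(\bar y),\qquad
\mu(f)=\max_{\bar y}|\widehat f(\bar y)|,\qquad
T(f)=\sum_{\bar y}\widehat f(\bar y)^3 .
$$
The same notation is used for functions on any finite vector space over $\GF(2)$; these three numbers do not depend on the choice of a basis.
The following properties are immediate from the Fourier expansion.

\begin{proposition}\label{p:basic}
For real-valued functions, the following statements hold:
\begin{itemize}
\item[\rm(i)] $T(f)=\E f(\bar x)f(\bar y)f(\bar x+\bar y)$;
\item[\rm(ii)] if $f(\bar x,\bar y)=f_1(\bar x)f_2(\bar y)$, then $T(f)=T(f_1)T(f_2)$ and $\mu(f)=\mu(f_1)\mu(f_2)$;
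\item[\rm(iii)] if $f=f_1+\dots+f_m$ and no two of $\widehat f_1,\dots,\widehat f_m$ have a common nonzero, then $T(f)=\sum_iT(f_i)$ and $\mu(f)=\max_i\mu(f_i)$.
\end{itemize}
\end{proposition}

A function is \emph{Boolean} if its values are $1$ and $-1$.
The distance from a Boolean function $f$ to the linear functions is $(1-\delta(f))/2$.
By Proposition~\ref{p:basic}(i), the test rejects $f$ with probability $(1-T(f))/2$.
The number $\delta(f)$ is always \emph{dyadic}, that is, a fraction whose denominator is a power of $2$.
For a dyadic $\delta\in(0,1]$, we put
$$
\tau(\delta)=\sup\{T(f):\ f\mbox{ is Boolean},\ \delta(f)=\delta\},
$$
the number of variables being arbitrary. (Every such $\delta$ occurs, as is seen from the proof of Lemma~\ref{l:exact}.) Thus,
\begin{equation}\label{eq:dict}
\REJ(\varepsilon)-\varepsilon=\frac{\delta-\tau(\delta)}2,\qquad\mbox{where }\delta=1-2\varepsilon .
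\end{equation}

The identity $f^2=1$ is equivalent to the quadratic system
\begin{equation}\label{eq:system}
\sum_{\bar y}\widehat f(\bar y)^2=1,\qquad
\sum_{\bar y,\bar z:\ \bar y+\bar z=\bar x}\widehat f(\bar y)\widehat f(\bar z)=0\quad\mbox{for all }\bar x\ne\overline0 .
\end{equation}
The first equation gives $T(f)\le\delta(f)$, which is \eqref{eq:bchks}, with equality only if all nonzero coefficients are equal.
We need a quantitative form of the last observation.

\begin{lemma}\label{l:round}
Let $f$ be a Boolean function, and let $\delta$ be a positive number such that $\delta(f)\le\delta$. Put
$$
u=\widehat f/\delta,\qquad S=\{\bar y:\ u(\bar y)>1/2\},\qquad D=\frac{\delta-T(f)}{\delta^3}.
$$
Then
\begin{itemize}
\item[\rm(i)] $\displaystyle\sum_{\bar y\in S}(1-u(\bar y))^2+\sum_{\bar y\notin S}u(\bar y)^2\le2D$;
\item[\rm(ii)] $\big|\,|S|-\delta^{-2}\big|\le6D$.
\end{itemize}
\end{lemma}

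\begin{proof}
We have $\sum u(\bar y)^2=\delta^{-2}$, and hence $D=\sum u(\bar y)^2(1-u(\bar y))$. All terms of this sum are nonnegative because $u\le1$.

(i) If $1/2<u\le1$, then $1-u\le2u^2$, and so $(1-u)^2\le2u^2(1-u)$. If $u\le1/2$, then $u^2\le2u^2(1-u)$. It remains to sum over $\bar y$.

(ii) We write
$$
|S|-\delta^{-2}=\sum_{\bar y\in S}(1-u(\bar y)^2)-\sum_{\bar y\notin S}u(\bar y)^2 .
$$
For $u>1/2$, we have $1+u\le6u^2$; so the first sum lies in $[0,6D]$. By (i), the second lies in $[0,2D]$.
\end{proof}

\section{New necessary conditions}\label{s:necessary}

In this section, we show that $T(f)$ cannot be too close to $\delta(f)$.
If all nonzero coefficients are positive, then nothing can cancel in the second equation of \eqref{eq:system}.
The first theorem is a stable version of this remark.

\begin{theorem}\label{th:cube}
If $f$ is a Boolean function and $0<\delta(f)=\delta\le1/2$, then $T(f)\le\delta-\delta^3/10$.
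\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{l:round}, assume that $D<1/10$. Put
$$
g=\sum_{\bar y\in S}\widehat f(\bar y)\chi_{\bar y},\qquad s=\E(f-g)^2=\sum_{\bar y\notin S}\widehat f(\bar y)^2 .
$$
By Lemma~\ref{l:round}(i), we have $s\le2D\delta^2<\delta^2/5\le1/20$.
We estimate $\E(g^2-1)^2$ in two ways.

The coefficients of $g$ on $S$ exceed $\delta/2$; therefore,
$$
|g|\le\sum_{\bar y\in S}\widehat f(\bar y)\le\frac2\delta\sum_{\bar y\in S}\widehat f(\bar y)^2\le\frac2\delta .
$$
Since $g^2-1=(g-f)(g+f)$, we obtain
$$
\E(g^2-1)^2\le s\Big(1+\frac2\delta\Big)^2<\frac{(2+\delta)^2}5\le1.25 .
$$

On the other hand, the Fourier coefficient of $g^2-1$ at $\bar x\ne\overline0$ is the sum of the positive numbers $2\widehat f(\bar y)\widehat f(\bar z)$ over the unordered pairs $\{\bar y,\bar z\}\subseteq S$ with $\bar y+\bar z=\bar x$.
Its square is at least the sum of the squares of these numbers.
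By Parseval's identity,
\begin{multline*}
\E(g^2-1)^2\ge2\sum_{\bar y\in S}\widehat f(\bar y)^2\sum_{\bar z\in S\setminus\{\bar y\}}\widehat f(\bar z)^2\\
\ge2(1-s)(1-s-\delta^2)\ge2\cdot0.95\cdot0.7=1.33,
\end{multline*}
a contradiction.
\end{proof}

If $1/\delta$ is a power of $2$, there is a stronger obstruction, of arithmetic nature.
A sum of characters over a subspace is divisible by the size of the subspace, while a sum of the values of $f$ over its nonzero vectors is odd.

\begin{theorem}\label{th:square}
Let $\delta=2^{-h}$, $h\ge1$. If $f$ is a Boolean function and $\delta(f)\le\delta$, then $T(f)\le\delta-\delta^2/14$.
\end{theorem}

\begin{proof}
Let $A=2^h$. In the notation of Lemma~\ref{l:round}, we have to prove that $D\ge A/14$. Put
$$
k=|S|,\qquad g=\sum_{\bar y\in S}\chi_{\bar y},\qquad e=Af-g .
$$
The lemma says that $\E e^2\le2D$ and $|k-A^2|\le6D$.

Let $f$ be defined on $V_n$, and choose $\bar v_0,\dots,\bar v_h\in V_n$ independently and uniformly at random.
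For $\bar t=(t_0,\dots,t_h)\in V_{h+1}$, denote $\phi(\bar t)=t_0\bar v_0+\dots+t_h\bar v_h$. Consider the random variable
$$
Z=\sum_{\bar t\ne\overline0}(-1)^{t_0}e(\phi(\bar t)).
$$

We first find $Z$ modulo $2A$.
For every $\bar y$, the function $(-1)^{t_0}\chi_{\bar y}(\phi(\bar t))$ is a character of $V_{h+1}$; so the sum of its values is $0$ or $2A$.
As $g(\overline0)=k$, it follows that
$$
\sum_{\bar t\ne\overline0}(-1)^{t_0}g(\phi(\bar t))\equiv-k\pmod{2A}.
$$
The corresponding sum for $f$ consists of $2A-1$ terms equal to $\pm1$ and is odd.
Hence $Z\equiv A+k\pmod{2A}$.
Since $2A$ divides $A^2$, the number $Z-(k-A^2)$ is an odd multiple of $A$.
Consequently, for every choice of $\bar v_0,\dots,\bar v_h$,
\begin{equation}\label{eq:Zlarge}
|Z|\ge A-6D .
\end{equation}

Next, we compute the second moment of $Z$.
Two distinct nonzero binary vectors are linearly independent; so the points $\phi(\bar t)$, $\bar t\ne\overline0$, are uniformly distributed and pairwise independent.
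Moreover, $\sum_{\bar t\ne\overline0}(-1)^{t_0}=-1$. Therefore,
\begin{equation}\label{eq:Zsmall}
\E Z^2=(2A-1)\Var\,e+(\E e)^2\le2A\,\E e^2\le4AD .
\end{equation}
If $D<A/14$, then \eqref{eq:Zlarge} gives $Z^2>\frac{16}{49}A^2$, while \eqref{eq:Zsmall} gives $\E Z^2<\frac{14}{49}A^2$. This is impossible.
\end{proof}

By \eqref{eq:dict}, Theorem~\ref{th:cube} can be restated as follows.

\begin{corollary}\label{c:cube}
If $1/4\le\varepsilon<1/2$, then $\REJ(\varepsilon)\ge\varepsilon+(1-2\varepsilon)^3/20$.
\end{corollary}

Since $\varepsilon(1-2\varepsilon)/4\le1/32$, this is stronger than \eqref{eq:klx} in the whole range $1/4\le\varepsilon<1/2$.

\section{The functions with $\delta=2^{-h}$}\label{s:dyadic}

In this section, we show that Theorem~\ref{th:square} is best possible up to the constant.
The example is given in two versions, with mostly positive and mostly negative large coefficients, because both are needed in Section~\ref{s:general}.

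Let $K=\GF(q)$, $q=2^h$, $h\ge1$. Let $\Tr$ be the trace from $K$ to $\GF(2)$, and put $\psi(t)=(-1)^{\Tr\,t}$.
Choose $\nu\in K$ with $\Tr\,\nu=1$, and define two quadratic forms on $K^2$:
$$
Q_{1}(\bar z)=z_1z_2,\qquad Q_{-1}(\bar z)=z_1^2+z_1z_2+\nu z_2^2 .
$$
Both have the polar form $B(\bar a,\bar z)=a_1z_2+a_2z_1$.
The form $Q_{-1}$ is the norm from $\GF(q^2)$ to $K$; so it takes every nonzero value $q+1$ times.
Hence, for $\sigma\in\{1,-1\}$ and $m\in K\setminus\{0\}$, we have $\sum_{\bar z}\psi(mQ_\sigma(\bar z))=\sigma q$.
The identity $mQ_\sigma(\bar z)+B(\bar a,\bar z)=mQ_\sigma(\bar z+\bar a/m)+Q_\sigma(\bar a)/m$ now gives
\begin{equation}\label{eq:gauss}
\sum_{\bar z\in K^2}\psi\big(mQ_\sigma(\bar z)+B(\bar a,\bar z)\big)=\sigma q\,\psi\big(Q_\sigma(\bar a)/m\big).
\end{equation}
We define the map $R_{h,\sigma}:K^3\to K$ by
$$
R_{h,\sigma}(\bar z,\lambda)=\begin{cases}Q_\sigma(\bar z)/\lambda,&\lambda\ne0,\\ Q_\sigma(\bar z),&\lambda=0.\end{cases}
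$$

\begin{lemma}\label{l:gadget}
For every $t\in K\setminus\{0\}$, the Boolean function $f=\psi(tR_{h,\sigma})$ satisfies
$$
\mu(f)=\frac1q,\qquad T(f)=\frac\sigma q\,(1-\vartheta),\qquad\mbox{where }\ 0\le\vartheta=\frac{(q-\sigma)(3q-2)}{q^3}\le\frac4q .
$$
If $\sigma=1$, then $\delta(f)=1/q$ and $\vartheta\le3/q$.
\end{lemma}

\begin{proof}
The characters of $K^3$ are $\psi(B(\bar a,\bar z)+c\lambda)$, where $(\bar a,c)\in K^3$.
Denote $b(\bar a)=Q_\sigma(\bar a)/t$.
Applying \eqref{eq:gauss} with $m=t/\lambda$ for $\lambda\ne0$ and with $m=t$ for $\lambda=0$, we get
$$
\sigma q^2\widehat f(\bar a,c)=\sum_{\lambda\ne0}\psi\big(\lambda(c+b(\bar a))\big)+\psi(b(\bar a))
=\begin{cases}q-1+\psi(b(\bar a)),&c=b(\bar a),\\ -1+\psi(b(\bar a)),&c\ne b(\bar a).\end{cases}
$$
If $\psi(b(\bar a))=1$, which is the case for $\bar a=\overline0$, then $\sigma\widehat f(\bar a,\cdot)$ has a single nonzero value, $1/q$.
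If $\psi(b(\bar a))=-1$, then it takes the value $(q-2)/q^2$ once and the value $-2/q^2$ at the other $q-1$ points; the sum of the cubes of these values is $q^{-3}-(6q-4)q^{-5}$.
By \eqref{eq:gauss}, the second case occurs for exactly $(q^2-\sigma q)/2$ vectors $\bar a$. Thus,
$$
\sigma T(f)=\frac1q-\frac{q^2-\sigma q}2\cdot\frac{6q-4}{q^5}=\frac{1-\vartheta}q .
$$
The claims about $\mu(f)$ and $\delta(f)$ follow from the listed values.
\end{proof}

Together with Theorem~\ref{th:square} and \eqref{eq:dict}, the case $\sigma=1$ gives the following.

\begin{theorem}\label{th:dyadic}
If $\delta=1-2\varepsilon=2^{-h}$, $h\ge1$, then
$$
\varepsilon+\frac{\delta^2}{28}\le\REJ(\varepsilon)\le\varepsilon+\frac{3\delta^2}2 .
$$
\end{theorem}

\section{The functions with arbitrary $\delta$}\label{s:general}

For $\delta$ between two powers of $1/2$, the functions above can be short of the bound by a factor of almost $2$.
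To remove this loss, we first show that the signs of the Fourier coefficients can be ignored, and that their absolute values matter only up to powers of $2$.
Then we find a function whose coefficients are close to powers of $2$ divided by $3$, and finally take products.

\subsection{Adjusting the signs and the sizes of the coefficients}

\begin{lemma}\label{l:adjust}
Let $F$ be a Boolean function on $V_n$ with $\widehat F(\overline0)=0$, and let $c>0$, $0<\gamma<1$.
Assume that there are a set $G\subseteq V_n\setminus\{\overline0\}$ and integers $m_{\bar y}$, $\bar y\in G$, such that
$$
\sum_{\bar y\in G}\widehat F(\bar y)^2\ge1-\gamma\qquad\mbox{and}\qquad(1-\gamma)c\le2^{m_{\bar y}}|\widehat F(\bar y)|\le c\quad\mbox{for all }\bar y\in G .
$$
Then there are a Boolean function $f$ and an integer $M$ such that
$$
\mu(f)\le2^{-M}c,\qquad T(f)\ge(1-\gamma)^3\,2^{-M}c .
$$
\end{lemma}

\begin{proof}
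Throughout the proof, $\bar y$ and $\bar z$ range over the nonzero vectors of $V_n$.
For each $\bar y\notin G$, choose any integer $m_{\bar y}$ with $2^{m_{\bar y}}|\widehat F(\bar y)|\le c$.
Take an integer $h$ so large that the numbers $h_{\bar z}=h+m_{\bar z}$ satisfy
\begin{equation}\label{eq:hlarge}
h_{\bar z}\ge n\quad\mbox{for all }\bar z,\qquad\sum_{\bar z}4\cdot2^{-h_{\bar z}}\le\gamma .
\end{equation}
Put $M=\sum_{\bar z}h_{\bar z}-h$, so that
\begin{equation}\label{eq:scale}
\prod_{\bar z\ne\bar y}2^{-h_{\bar z}}=2^{m_{\bar y}-M}\qquad\mbox{for every }\bar y .
\end{equation}
Let $\sigma_{\bar z}=-1$ if $\widehat F(\bar z)<0$ and $\sigma_{\bar z}=1$ otherwise, and let $\sigma=\prod_{\bar z}\sigma_{\bar z}$.

For each $\bar z$, denote $K_{\bar z}=\GF(2^{h_{\bar z}})$, and choose a $\GF(2)$-linear map $L_{\bar z}$ from $K_{\bar z}$ onto the hyperplane $\{\bar x\in V_n:(\bar x,\bar z)=0\}$.
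Introduce a new variable $w_{\bar z}\in K_{\bar z}^3$, and put
$$
\Psi_{\bar z}(w_{\bar z})=L_{\bar z}\big(R_{h_{\bar z},\sigma_{\bar z}}(w_{\bar z})\big)\in V_n .
$$
The function $\chi_{\bar z}\circ\Psi_{\bar z}$ is identically $1$.
If $\bar y\ne\bar z$, then $\chi_{\bar y}\circ L_{\bar z}$ is a nontrivial character of $K_{\bar z}$.
So, in this case, $\chi_{\bar y}\circ\Psi_{\bar z}$ is one of the functions of Lemma~\ref{l:gadget}, and
\begin{equation}\label{eq:component}
\mu(\chi_{\bar y}\circ\Psi_{\bar z})=2^{-h_{\bar z}},\qquad
T(\chi_{\bar y}\circ\Psi_{\bar z})=\sigma_{\bar z}2^{-h_{\bar z}}(1-\vartheta_{\bar z}),
\end{equation}
where $0\le\vartheta_{\bar z}\le4\cdot2^{-h_{\bar z}}$.

Now define a Boolean function of $\bar x\in V_n$ and all the variables $w_{\bar z}$ by
$$
f=\sigma F\Big(\bar x+\sum_{\bar z}\Psi_{\bar z}(w_{\bar z})\Big).
$$
Expanding $F$ and using $\widehat F(\overline0)=0$, we see that $f=\sum_{\bar y}f_{\bar y}$, where
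$$
f_{\bar y}=\sigma\widehat F(\bar y)\,\chi_{\bar y}(\bar x)\prod_{\bar z\ne\bar y}\chi_{\bar y}\big(\Psi_{\bar z}(w_{\bar z})\big).
$$
The factors of $f_{\bar y}$ depend on disjoint groups of variables, and $\sigma\prod_{\bar z\ne\bar y}\sigma_{\bar z}=\sigma_{\bar y}$.
By Proposition~\ref{p:basic}(ii) and \eqref{eq:hlarge}--\eqref{eq:component},
\begin{align*}
\mu(f_{\bar y})&=2^{m_{\bar y}-M}|\widehat F(\bar y)|\le2^{-M}c,\\
T(f_{\bar y})&=2^{m_{\bar y}-M}|\widehat F(\bar y)|^3\prod_{\bar z\ne\bar y}(1-\vartheta_{\bar z})\ge(1-\gamma)\,2^{m_{\bar y}-M}|\widehat F(\bar y)|^3 .
\end{align*}
In particular, $T(f_{\bar y})\ge0$ for all $\bar y$, and $T(f_{\bar y})\ge(1-\gamma)^22^{-M}c\,\widehat F(\bar y)^2$ for $\bar y\in G$.
Because of the factors $\chi_{\bar y}(\bar x)$, the Fourier transforms of different $f_{\bar y}$ have no common nonzeros.
Proposition~\ref{p:basic}(iii) completes the proof.
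\end{proof}

\subsection{Coefficients close to $2^{-M}/3$}\label{s:third}

For $\bar x\in V_d$, let $j(\bar x)$ be the number of zeros that precede the first one in $\bar x$, with $j(\overline0)=d$.
Define $F_d(\bar x)=(-1)^{j(\bar x)}$ and $a_d=\E F_d$.
We have $a_0=1$ and $a_d=(1-a_{d-1})/2$; hence,
$$
a_d=\frac13+\frac23\Big({-\frac12}\Big)^d .
$$
Suppose that the last one of $\bar y\in V_d$ is in position $i$.
In the sum defining $\widehat F_d(\bar y)$, the words having a one before position $i$ cancel in pairs, which differ only in position $i$.
Of the remaining words, those with $x_i=1$ contribute $(-1)^i2^{-i}$, and those with $x_i=0$ contribute $(-1)^i2^{-i}a_{d-i}$. So,
\begin{equation}\label{eq:omb}
|\widehat F_d(\bar y)|=2^{-i}(1+a_{d-i})=\frac{2^{2-i}}3\bigg(1+\frac12\Big({-\frac12}\Big)^{d-i}\bigg).
\end{equation}

\begin{lemma}\label{l:third}
For every $\eta>0$, there are a Boolean function $f$ and an integer $M$ such that
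$$
\mu(f)\le(1+\eta)\frac{2^{-M}}3,\qquad T(f)\ge(1-\eta)\frac{2^{-M}}3 .
$$
\end{lemma}

\begin{proof}
Let $l\ge2$ and $d=2l$, and let $G_0$ be the set of vectors of $V_d$ with zeros in the last $l$ positions.
By \eqref{eq:omb} and the formula for $\widehat F_d(\overline0)=a_d$, for every $\bar y\in G_0$ the number $|\widehat F_d(\bar y)|$, multiplied by a suitable power of $2$, lies between $(1-2^{-l})/3$ and $(1+2^{-l})/3$.

The function $\sum_{\bar y\in G_0}\widehat F_d(\bar y)\chi_{\bar y}$ is the average of $F_d$ over the last $l$ variables.
It equals $\pm1$ unless the first $l$ variables all vanish.
Therefore, $\sum_{\bar y\in G_0}\widehat F_d(\bar y)^2\ge1-2^{-l}$.

The function $F(\bar x,x_{d+1})=(-1)^{x_{d+1}}F_d(\bar x)$ has the coefficients $\widehat F(\bar y,1)=\widehat F_d(\bar y)$ and $\widehat F(\bar y,0)=0$.
It satisfies the hypothesis of Lemma~\ref{l:adjust} with $G=G_0\times\{1\}$, $c=(1+2^{-l})/3$, and $\gamma=2^{1-l}$.
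For large $l$, that lemma gives the required function.
\end{proof}

\subsection{Reaching a prescribed distance}

The next lemma allows us to make the largest coefficient exactly equal to a given number.

\begin{lemma}\label{l:exact}
Let $\delta\in(0,1)$ be dyadic, and let $f_0$ be a Boolean function with $\mu(f_0)\le\delta$ and $T(f_0)\ge0$. Then $\tau(\delta)\ge(1-3\delta)T(f_0)$.
\end{lemma}

\begin{proof}
For a suitable $m$, there is a function $p:V_m\to\{0,1\}$ with $\E p=\delta$.
Consider the Boolean function
$$
f(\bar x,\bar y,w)=p(\bar y)(-1)^w+(1-p(\bar y))f_0(\bar x),\qquad w\in\GF(2).
$$
The Fourier transforms of the two summands have no common nonzeros, because only the first contains the factor $(-1)^w$.
The largest coefficient of the first summand is $\E p=\delta$, and the coefficients of the second are at most $\mu(f_0)\le\delta$ in absolute value. So $\delta(f)=\delta$.
By Proposition~\ref{p:basic}, $T(f)=T(p)+T(1-p)T(f_0)$.
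Here $T(p)\ge0$, and $T(1-p)$ is the probability that $p$ vanishes at three uniformly distributed points, which is at least $1-3\delta$.
\end{proof}

\begin{theorem}\label{th:main}
As $\delta$ tends to $0$ through the dyadic numbers, $\tau(\delta)/\delta\to1$. Equivalently,
$$
\REJ(\varepsilon)=\varepsilon+o(1-2\varepsilon)\qquad\mbox{as }\varepsilon\to1/2 .
$$
\end{theorem}

\begin{proof}
We know that $\tau(\delta)\le\delta$. Fix $\xi\in(0,1/2)$.
Since $\log_23$ is irrational, its multiples are dense modulo $1$.
Hence there is $I$, depending only on $\xi$, such that for every $\delta>0$ one can find integers $i\in\{1,\dots,I\}$ and $j$ with
\begin{equation}\label{eq:approx}
(1-2\xi)\delta\le3^{-i}2^{-j}\le(1-\xi)\delta .
\end{equation}
Choose $\eta\in(0,1)$ such that $(1+\eta)^I\le1+\xi$ and $(1-\eta)^I\ge1-\xi$.
Let $f_1$ and $M$ be given by Lemma~\ref{l:third} for this $\eta$; they do not depend on $\delta$.

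Given a dyadic $\delta$, take $i$ and $j$ from \eqref{eq:approx}, and put $h=j-iM$.
As $i$ is bounded, $h\to\infty$ when $\delta\to0$; so we may assume that $h\ge2$ and $\delta<1/3$.
Let $f_0$ be the product, on disjoint groups of variables, of $i$ copies of $f_1$ and the function $\psi(R_{h,1})$.
By Proposition~\ref{p:basic}(ii), Lemma~\ref{l:gadget}, and \eqref{eq:approx},
\begin{align*}
\mu(f_0)&\le(1+\xi)\,3^{-i}2^{-j}\le\delta,\\
T(f_0)&\ge(1-\xi)(1-3\cdot2^{-h})\,3^{-i}2^{-j}\ge(1-\xi)(1-2\xi)(1-3\cdot2^{-h})\,\delta .
\end{align*}
Lemma~\ref{l:exact} now shows that $\liminf_{\delta\to0}\tau(\delta)/\delta\ge(1-\xi)(1-2\xi)$.
Since $\xi$ is arbitrary, the first claim is proved. The second follows from \eqref{eq:dict}.
\end{proof}

\section{The second term: discussion, connection with codes}\label{s:discussion}

\subsection{The best exponent}

Let $\kappa$ be the infimum of the numbers $r$ for which $\REJ(\varepsilon)-\varepsilon\ge C(1-2\varepsilon)^r$ with some $C>0$ and all $\varepsilon$ close to $1/2$.
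The bound \eqref{eq:klx} gives $\kappa\le12$, while Corollary~\ref{c:cube} and Theorem~\ref{th:dyadic} give
$$2\le\kappa\le3 .$$
We have not been able to close this gap.
The proof of Theorem~\ref{th:square} needs $2/\delta$ to be the size of a subspace and does not extend directly to other $\delta$.
It is also possible that the second term is much larger than $\delta^2$ for most $\delta$: the convergence provided by Section~\ref{s:general} is very slow.
The exact values of $\REJ(\varepsilon)$ for $5/16<\varepsilon<1/2$ are not determined by our results.

\subsection{Codes with almost two weights}

Let $S$ be a set of $k$ vectors of $V_n$, and let $g_S=\sum_{\bar y\in S}\chi_{\bar y}$.
If the vectors of $S$ are the columns of a generator matrix, then the codeword corresponding to $\bar x$ has weight $(k-g_S(\bar x))/2$.
As $\E g_S^2=k$, the typical distance of a weight from $k/2$ is at most of order $\sqrt k$.
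The following corollary shows that it can be concentrated at $\sqrt k/2$.

\begin{corollary}\label{c:codes}
For every $k$, there is a set $S$ of $k$ binary vectors such that $\E\big(|g_S|-\sqrt k\big)^2=o(k)$ as $k\to\infty$.
In particular, all but a fraction $o(1)$ of the words of the corresponding code have weight $k/2\pm(1/2+o(1))\sqrt k$.
\end{corollary}

\begin{proof}
Take a dyadic $\delta=(1+o(1))k^{-1/2}$.
By Theorem~\ref{th:main}, there is a Boolean function $f$ with $\delta(f)=\delta$ and $T(f)=(1-o(1))\delta$.
In Lemma~\ref{l:round}, we then have $D=o(k)$.
So the set $S$ defined there satisfies $|S|=k+o(k)$ and $\E(g_S-f/\delta)^2=o(k)$.
By Parseval's identity, the last estimate is preserved if we add or delete $o(k)$ vectors to make $|S|=k$, increasing the dimension when necessary.
It remains to note that $|f/\delta|=(1+o(1))\sqrt k$ everywhere and to apply Markov's inequality.
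\end{proof}

\end{document}
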